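\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\bo}[1]{\boldsymbol{#1}}
\newcommand{\cO}{\mathcal O}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Short Proof of the Cram\'er-Rao Bounds for Polynomial Signals in AR(1) Drift and White Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kar, Varshney and Palaniswami found second-order expansions of the Cram\'er-Rao bounds for a polynomial signal observed in white noise and autoregressive drift. Their derivation constructs an approximate inverse of the error covariance and expands multiple sums over its entries. We give a short, self-contained proof that needs neither step. After the data are differenced with the drift parameter $\rho$, the covariance is tridiagonal, and a slowly varying signal is nearly an eigenvector of it, except at the two ends of the record. This fact and the trapezoidal rule give the Fisher information for both $\rho<1$ and $\rho=1$. We recover the bounds for every polynomial order and calibration time, with relative error $\cO(N^{-2})$ for $N$ samples, together with their extension to several sensors.
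\end{abstract}

\section{Introduction}
\subsection{Estimation under drift}
The baseline of a sensor may wander after calibration, so that its errors are correlated in time. Kar, Varshney and Palaniswami \cite{Kar12} determined the resulting loss of accuracy when the signal is a polynomial and the drift is a first-order autoregressive (AR(1)) process with parameter $\rho$. Their main result \cite[Propositions 3 and 4]{Kar12} gives the first two terms of the Cram\'er-Rao bound (CRB) for each coefficient as the sample size $N$ grows. For $\rho<1$, the leading term is that of white noise with an inflated variance, and the time since calibration enters only in the second term. For $\rho=1$, the bound on the constant coefficient has a positive limit.

\subsection{Related work}
The derivation in \cite{Kar12} is the only one of these expansions that we know of. It first verifies an entrywise approximation to the inverse of the $N\times N$ error covariance. This approximation is split into four matrices, whose contributions to the Fisher information matrix (FIM) are found by rearranging sums over as many as four indices, using power-sum coefficients and polylogarithms. When $\rho=1$ the two leading orders cancel, so four orders have to be computed. The FIM is then inverted with a lemma of Peleg and Porat \cite{Peleg91}.

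The first-order theory of regression with stationary errors goes back to Grenander \cite{Grenander54}; see \cite{Ginovyan26} for a survey of the case of a constant signal. Exact inverses of related covariance and tridiagonal matrices are given in \cite{Zinde88}, \cite{Tan18}, but we do not need them.

Several of our tools are classical. Keeping the first observation and differencing the others is the device of Prais and Winsten \cite{Prais54}, and Ansley \cite{Ansley79} used such a transformation to make an ARMA covariance banded. Closest to our key step is a calculation of Dette, Pepelyshev and Zhigljavsky \cite{Dette16}. They apply the banded \emph{inverse} covariance of a pure autoregression to samples of a smooth function, and expand the interior and boundary rows separately. Once white noise is added, the inverse covariance is no longer banded, so we expand the covariance of the differenced data instead. We also reprove the lemma of \cite{Peleg91}, using the known inverse of the Hilbert matrix \cite{Collar39}, \cite{Schechter59}, which we derive by standard partial-fraction and displacement arguments \cite{Heinig84}.

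\emph{The contribution of this paper is a simpler proof of the bounds of \cite{Kar12}, in which one second-difference identity replaces both the approximate inverse and the multiple sums.} The same identity serves for $\rho=1$, with no higher-order calculation.

Section \ref{sec:form} fixes the model. Section \ref{sec:main} derives the bounds for one sensor, Section \ref{sec:multi} treats several sensors, and Section \ref{sec:conc} concludes. Appendices \ref{app:split}--\ref{app:hilbert} prove the three auxiliary statements. Appendix \ref{app:const} translates our constants into those of \cite{Kar12} and is not used in deriving the bounds.

\section{Problem Formulation}\label{sec:form}
\subsection{Signal, noise and calibration}
A sensor reports $z_n=x_n+\epsilon_n$ for $1\le n\le N$, where
\begin{align}
x_n=\sum_{p=0}^P\beta_pn^p,\qquad \epsilon_n=d_n+w_n.
\end{align}
The assumptions are those of \cite{Kar12}.
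\emph{1) Noise:} The $w_n$ are i.i.d. $\mathcal N(0,\sigma^2)$, with $\sigma^2>0$.
\emph{2) Drift:} We have $d_{n+1}=\rho d_n+\delta_n$, where $0\le\rho\le1$ and the $\delta_n$ are i.i.d. $\mathcal N(0,\gamma\sigma^2)$, independent of the noise, with $\gamma>0$.
\emph{3) Calibration:} We have $d_{1-\tau}=0$ for an integer $\tau\ge1$. Thus\footnote{The sum displayed for $\mathrm{Var}(d_n)$ in \cite[Sec. II-A]{Kar12} has one term more than the recursion there produces. The propositions of \cite{Kar12} correspond to \eqref{S}.}
\begin{align}
\mathrm{Var}(d_1)=\gamma\sigma^2S,\qquad S\triangleq1+\rho^2+\cdots+\rho^{2\tau-2}.\label{S}
\end{align}
For $\rho<1$ we also allow $\tau=\infty$, meaning stationary drift with $S=1/(1-\rho^2)$.
\emph{4) Known statistics:} Only $\bo\beta=[\beta_0,\ldots,\beta_P]'$ is unknown.

\subsection{Fisher information and Cram\'er-Rao bound}
Let $\bo\Sigma$ be the covariance of $\bo\epsilon$. In this Gaussian linear model the FIM is the symmetric matrix $\bo J$ determined by
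\begin{align}
\bo\beta'\bo J\bo\beta=\bo x'\bo\Sigma^{-1}\bo x,\label{J}
\end{align}
and the CRB for $\beta_p$ is $[\bo V]_{p,p}$, where $\bo V\triangleq\bo J^{-1}$. Primes denote transposes and dots denote derivatives. The symbol $\cO$ refers to $N\to\infty$ with $P,\sigma^2,\gamma,\rho,\tau$ fixed.

We rescale time by writing
\begin{align}
x_n=u(n/N),\quad u(t)\triangleq\sum_{p=0}^Pb_pt^p,\quad \bo b\triangleq\bo E\bo\beta,
\end{align}
with $\bo E\triangleq\mathrm{diag}\{1,N,\ldots,N^P\}$. Let $\bo H$ be the Hilbert matrix, $[\bo H]_{k,l}=1/(k+l+1)$ for $0\le k,l\le P$, and let $\bo e\triangleq[1,\ldots,1]'$ and $\bo f\triangleq[1,0,\ldots,0]'$. Then
\begin{align}
\int_0^1u^2=\bo b'\bo H\bo b,\quad u(1)=\bo e'\bo b,\quad u(0)=\bo f'\bo b.\label{dict}
\end{align}
We shall estimate symmetric matrices by estimating their quadratic forms uniformly on the unit ball.

\section{Main Result: One Sensor}\label{sec:main}
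Put $\mu\triangleq\gamma+(1-\rho)^2>0$, and let $y$ be the unique solution in $[0,1)$ of
\begin{align}
\mu y=\rho(1-y)^2.\label{y}
\end{align}
The bounds will be expressed through
\begin{align}
\lambda\triangleq\frac{y}{1-y},\quad\theta\triangleq\lambda+\frac12,\quad\omega\triangleq1+\gamma S-\rho y>0.
\end{align}

\subsection{Differencing the observations}
The differenced errors
\begin{align}
\zeta_n\triangleq\epsilon_{n+1}-\rho\epsilon_n=\delta_n+w_{n+1}-\rho w_n,\quad 1\le n<N,\label{zeta}
\end{align}
have covariance $\sigma^2\bo T$, where $\bo T$ is tridiagonal of order $N-1$, with $\mu+2\rho$ on the diagonal and $-\rho$ next to it. The information in the data splits exactly into the part carried by the differences and a single square.

\begin{proposition}\label{pr:split}
Define $\bo\phi=[\phi_1,\ldots,\phi_{N-1}]'$ and $\omega_N$ by
\begin{align}
\phi_n\triangleq\frac{y^n-y^{2N-n}}{1-y^{2N}},\qquad\omega_N\triangleq1+\gamma S-\rho\phi_1.
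\end{align}
For any $\bo x\in\mathbb R^N$, with $v_n\triangleq x_{n+1}-\rho x_n$ for $1\le n<N$,
\begin{align}
\sigma^2\bo x'\bo\Sigma^{-1}\bo x=\bo v'\bo T^{-1}\bo v+\frac{(x_1+\bo\phi'\bo v)^2}{\omega_N}.\label{split}
\end{align}
\end{proposition}
\begin{IEEEproof} This is proved in Appendix \ref{app:split}. \end{IEEEproof}

\emph{Remark \ref{pr:split}.1: Geometric weights:} Since $y^n-\phi_n=y^{2N-n}(1-y^{2n})/(1-y^{2N})$, we have
\begin{align}
|\phi_n-y^n|\le y^N,\qquad\omega_N=\omega+\cO(y^N).\label{geom}
\end{align}

\subsection{Evaluation of the Fisher information}
Away from its first and last rows, $\bo T$ acts as $\mu$ times the identity minus $\rho$ times a second difference. On samples of a smooth function the second difference is $\cO(N^{-2})$. We may therefore replace $\bo T^{-1}$ by $1/\mu$, at the price of one correction at each end.

\begin{proposition}\label{pr:end}
Let $v_n=g(n/N)$ for $1\le n<N$, where $g$ is a polynomial of degree at most $P$ whose coefficients may depend on $N$ but are bounded by a fixed constant. Then, uniformly in $g$,
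\begin{align}
\bo\phi'\bo v&=\lambda g(0)+\cO(N^{-1}),\label{lin}\\
\mu\,\bo v'\bo T^{-1}\bo v&=N\!\int_0^1\!g^2-\theta\left[g(0)^2+g(1)^2\right]+\cO(N^{-1}).\label{quad}
\end{align}
\end{proposition}
\begin{IEEEproof} This is proved in Appendix \ref{app:end}. \end{IEEEproof}

Now let $\|\bo b\|\le1$. The differenced signal is $v_n=g(n/N)$, where
\begin{align*}
g(t)&=u(t+1/N)-\rho u(t)\\
&=(1-\rho)u(t)+\dot u(t)/N+\cO(N^{-2}).
\end{align*}
Using $2\int_0^1u\dot u=u(1)^2-u(0)^2$ for the first line below and \eqref{lin} for the second, we find, up to errors $\cO(N^{-1})$,
\begin{align*}
N\!\int_0^1\!g^2&=N(1-\rho)^2\!\int_0^1\!u^2+(1-\rho)\left[u(1)^2-u(0)^2\right],\\
x_1+\bo\phi'\bo v&=[1+(1-\rho)\lambda]\,u(0).
\end{align*}
Insert these and \eqref{quad} in \eqref{split}. By \eqref{J} and \eqref{dict}, the result is
\begin{align}
\bo J=N\bo E\left[\xi_0\bo H+\frac{\xi_1\bo e\bo e'+\xi_2\bo f\bo f'}{N}+\cO(N^{-2})\right]\bo E\label{FIM}
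\end{align}
for every $\rho\in[0,1]$, where
\begin{align}
\begin{split}
\xi_0&\triangleq\frac{(1-\rho)^2}{\sigma^2\mu},\qquad
\xi_1\triangleq\frac{1-\rho}{\sigma^2\mu}-\theta\xi_0,\\
\xi_2&\triangleq\frac{[1+(1-\rho)\lambda]^2}{\sigma^2\omega}-\frac{1-\rho}{\sigma^2\mu}-\theta\xi_0.
\end{split}\label{xi012}
\end{align}

\subsection{The bounds for $\rho<1$}
Matrices of the form in \eqref{FIM} are inverted by the following result of \cite{Peleg91}.

\begin{lemma}\label{lem}
Let $\bo C=c_0\bo H+(c_1\bo e\bo e'+c_2\bo f\bo f')/N+\cO(N^{-2})$, where $c_0\neq0$, $c_1$ and $c_2$ are constants. For large $N$, the inverse of $\bo C$ exists and is $\cO(1)$, and
\begin{align*}
[\bo C^{-1}]_{p,p}=\frac{K_{P,p}}{c_0}\left[\frac1{2p+1}-\frac{c_1+c_2L_{P,p}}{Nc_0}+\cO(N^{-2})\right],
\end{align*}
where
\begin{align}
K_{P,p}\triangleq\left[\frac{(P+p+1)!}{(p!)^2(P-p)!}\right]^2,\quad L_{P,p}\triangleq\left[\frac{P+1}{p+1}\right]^2.
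\end{align}
\end{lemma}
\begin{IEEEproof} This is proved in Appendix \ref{app:hilbert}. \end{IEEEproof}

When $\rho<1$ we have $\xi_0>0$. Applying Lemma \ref{lem} to \eqref{FIM} proves the first half of the main result.

\begin{proposition}\label{pr:crb}
For $0\le\rho<1$, $1\le\tau\le\infty$ and $0\le p\le P$,
\begin{align*}
[\bo V]_{p,p}=\frac{K_{P,p}}{N^{2p+1}\xi_0}\left[\frac1{2p+1}-\frac{\xi_1+\xi_2L_{P,p}}{N\xi_0}+\cO(N^{-2})\right].
\end{align*}
\end{proposition}

\emph{Remark \ref{pr:crb}.1: Drift and calibration:} Two conclusions of \cite{Kar12} can be read directly from \eqref{xi012}. The equivalent white-noise variance is $1/\xi_0=\sigma^2[1+\gamma/(1-\rho)^2]$. Also, $\tau$ enters only through $\omega$, so the second-order term of the bound is nondecreasing in $\tau$.

\emph{Remark \ref{pr:crb}.2: Constant signal:} If $P=0$, then $u$ and $g$ are constant, and the only errors in the argument come from \eqref{geom} and the tail of a geometric series. Hence $\bo J=\xi_0N+\xi_1+\xi_2+\cO(Ny^N)$, which gives the sharper formula of \cite[Remark 3.3]{Kar12}.

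\subsection{The bounds for $\rho=1$}
Here $\mu=\gamma$, $S=\tau<\infty$ and $\xi_2=1/(\sigma^2\omega)$. Define
\begin{align}
\begin{split}
\xi_3&\triangleq(1+\lambda)\xi_2,\qquad\xi_4\triangleq\frac1{\sigma^2\gamma},\qquad\xi_5\triangleq-\lambda\xi_4,\\
\xi_6&\triangleq\xi_3^2/\xi_2-(1+\lambda)\xi_4.
\end{split}\label{xi36}
\end{align}
If $P=0$, then $\bo v=\bo0$, and \eqref{split} gives $\bo V=\sigma^2\omega_N$ exactly. Suppose that $P\ge1$. The differences $\bo v$ depend only on $\dot u$, whose coefficient vector $\bo a$ has entries $a_{p-1}=pN^p\beta_p$, $1\le p\le P$. For $\|\bo a\|\le1$ we have $Nv_n=g(n/N)$, where now
\begin{align*}
g(t)=N[u(t+1/N)-u(t)]=\dot u(t)+\frac{\ddot u(t)}{2N}+\cO(N^{-2}).
\end{align*}
Thus $N\int_0^1g^2=N\int_0^1\dot u^2+\frac12[\dot u(1)^2-\dot u(0)^2]+\cO(N^{-1})$ and $x_1=\beta_0+g(0)/N$. Proposition \ref{pr:end}, applied to $N\bo v$, gives
\begin{align*}
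\gamma N^2\bo v'\bo T^{-1}\bo v&=N\!\int_0^1\!\dot u^2-\lambda\dot u(1)^2-(1+\lambda)\dot u(0)^2\\
&\qquad+\cO(N^{-1}),\\
x_1+\bo\phi'\bo v&=\beta_0+(1+\lambda)\dot u(0)/N+\cO(N^{-2}).
\end{align*}
Since $x_1+\bo\phi'\bo v-\beta_0$ is a linear function of $\bo a$ alone, \eqref{split} takes the form
\begin{align}
\bo\beta'\bo J\bo\beta=s\,(\beta_0+\bo\ell'\bo a)^2+\bo a'\bo G\bo a,\label{square}
\end{align}
with $\bo G$ symmetric and
\begin{align}
\begin{split}
s&=\xi_2+\cO(N^{-2}),\qquad\bo\ell=\frac{\xi_3}{N\xi_2}\bo f+\cO(N^{-2}),\\
N\bo G&=\xi_4\bo H+\frac{\xi_5\bo e\bo e'+(\xi_6-\xi_3^2/\xi_2)\bo f\bo f'}{N}+\cO(N^{-2}).
\end{split}\label{slG}
\end{align}
Here $\bo H,\bo e,\bo f$ have dimension $P$, and we used \eqref{dict} for $\dot u$.

In the parameters $(\beta_0+\bo\ell'\bo a,\bo a)$, the FIM \eqref{square} is block diagonal, with inverse $\mathrm{diag}\{1/s,\bo G^{-1}\}$. Returning to $\bo\beta$, we get
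\begin{align*}
[\bo V]_{0,0}=\frac1s+\bo\ell'\bo G^{-1}\bo\ell,\qquad[\bo V]_{p,p}=\frac{[\bo G^{-1}]_{p-1,p-1}}{p^2N^{2p}}
\end{align*}
for $p\ge1$. Lemma \ref{lem}, applied to $N\bo G$ with $P-1$ in place of $P$, supplies these diagonal entries. It also shows that $\bo G^{-1}=\cO(N)$ and $\bo f'\bo G^{-1}\bo f=NP^2/\xi_4+\cO(1)$. This proves the second half of the main result.

\begin{proposition}\label{pr:crb1}
For $\rho=1$ and $1\le\tau<\infty$,
\begin{align*}
[\bo V]_{0,0}=\frac1{\xi_2}\left[1+\frac{P^2\xi_3^2}{N\xi_2\xi_4}+\cO(N^{-2})\right],
\end{align*}
and, for $1\le p\le P$,
\begin{align*}
[\bo V]_{p,p}&=\frac{K_{P-1,p-1}}{N^{2p-1}p^2\xi_4}\left[\frac1{2p-1}-\frac{\widetilde\xi}{N}+\cO(N^{-2})\right],\\
\widetilde\xi&\triangleq\frac1{\xi_4}\left[\xi_5+\left(\xi_6-\frac{\xi_3^2}{\xi_2}\right)\frac{P^2}{p^2}\right].
\end{align*}
\end{proposition}

\emph{Remark \ref{pr:crb1}.1: Reduced form:} We have kept the form of \cite{Kar12}, which extends to several sensors. For one sensor, \eqref{xi36} and $\gamma(1+\lambda)^2=1/y$ reduce it to
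\begin{align*}
[\bo V]_{0,0}&=\sigma^2\left[\gamma\tau+1-y+\frac{P^2}{Ny}\right]+\cO(N^{-2}),\\
\widetilde\xi&=-\lambda-(1+\lambda)P^2/p^2.
\end{align*}
In particular, $\widetilde\xi$ does not depend on $\tau$. Indeed, neither $\bo G$ nor $\bo\ell$ involves $\tau$. At every $N>P$, increasing $\tau$ by one therefore adds exactly $\gamma\sigma^2$ to $[\bo V]_{0,0}$ and leaves the other bounds unchanged.

\section{Several Sensors}\label{sec:multi}
For a fixed number of independent sensors the FIMs add. Let each $\xi_i$ now stand for the sum of its values over the sensors. Expansion \eqref{FIM} is linear in $\xi_0,\xi_1,\xi_2$. Hence Proposition \ref{pr:crb} holds for the network as soon as one sensor has $\rho<1$.

Suppose instead that every sensor has $\rho=1$. Expanding the square in \eqref{square} shows that the FIM in the parameters $(\beta_0,\bo a)$ has blocks
\begin{align}
\begin{split}
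s&=\xi_2+\cO(N^{-2}),\quad s\bo\ell=\frac{\xi_3}{N}\bo f+\cO(N^{-2}),\\
\bo G+s\bo\ell\bo\ell'&=\frac{\xi_4}{N}\bo H+\frac{\xi_5\bo e\bo e'+\xi_6\bo f\bo f'}{N^2}+\cO(N^{-3}).
\end{split}
\end{align}
These relations are linear in the $\xi_i$, so they hold for the summed FIM. Completing the square again gives \eqref{square} and \eqref{slG}, and hence Proposition \ref{pr:crb1}, for the network. This recovers the summation rule of \cite[Sec. IV]{Kar12}.

\section{Conclusion}\label{sec:conc}
We have proved the second-order bounds of \cite{Kar12} over their full parameter range without approximating the inverse of the error covariance. The second-order terms arise at the two ends of the record, and the single vector $\bo\phi$ is enough to evaluate them. Differencing at the outset also removes the cancellation that made $\rho=1$ the harder case.

\appendices
\section{Proof of Proposition \ref{pr:split}}\label{app:split}
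Let $\bo i_n$ denote the unit vectors of $\mathbb R^{N-1}$, and set $\phi_0=1$ and $\phi_N=0$. Equation \eqref{y} reads $(\mu+2\rho)y=\rho(1+y^2)$. Hence $(\mu+2\rho)\phi_n=\rho(\phi_{n-1}+\phi_{n+1})$ for $1\le n<N$, that is,
\begin{align}
\bo T\bo\phi=\rho\,\bo i_1.\label{Tphi}
\end{align}
By \eqref{zeta}, $\mathrm{Cov}(\bo\zeta,\epsilon_1)=-\sigma^2\rho\,\bo i_1$. So $\epsilon_1+\bo\phi'\bo\zeta$ is uncorrelated with $\bo\zeta$. Its variance then equals its covariance with $\epsilon_1$, which is $\sigma^2(1+\gamma S-\rho\phi_1)=\sigma^2\omega_N$. The invertible linear map $\bo A:\bo x\mapsto(x_1+\bo\phi'\bo v,\bo v)$ thus satisfies $\bo A\bo\Sigma\bo A'=\sigma^2\,\mathrm{diag}\{\omega_N,\bo T\}$. Now \eqref{split} follows from $\bo\Sigma^{-1}=\bo A'(\bo A\bo\Sigma\bo A')^{-1}\bo A$.

\section{Proof of Proposition \ref{pr:end}}\label{app:end}
We have $v_n=g(0)+\cO(n/N)$, $\sum_{n\ge1}y^n=\lambda$ and $\sum_{n\ge1}ny^n<\infty$. With \eqref{geom}, these give \eqref{lin}. By symmetry, the reversal $\bo\psi$ of $\bo\phi$ satisfies $\bo T\bo\psi=\rho\,\bo i_{N-1}$ and $\bo\psi'\bo v=\lambda g(1)+\cO(N^{-1})$.

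Set $v_0=g(0)$ and $v_N=g(1)$, and let $r_n=v_{n+1}-2v_n+v_{n-1}=\cO(N^{-2})$ for $1\le n<N$. The definition of $\bo T$ gives
\begin{align}
\bo T\bo v=\mu\bo v+\rho g(0)\bo i_1+\rho g(1)\bo i_{N-1}-\rho\bo r.
\end{align}
Multiply on the left by $\bo v'\bo T^{-1}$ and use \eqref{Tphi}:
\begin{align*}
\bo v'\bo v=\mu\,\bo v'\bo T^{-1}\bo v+g(0)\bo\phi'\bo v+g(1)\bo\psi'\bo v-\rho\,\bo v'\bo T^{-1}\bo r.
\end{align*}
By diagonal dominance, all eigenvalues of $\bo T$ are at least $\mu$. The last term is therefore at most $\|\bo v\|\|\bo r\|/\mu=\cO(N^{1/2}N^{-3/2})$ in absolute value. The two terms before it add up to $\lambda[g(0)^2+g(1)^2]+\cO(N^{-1})$. By the trapezoidal rule, the left side is
\begin{align*}
N\int_0^1g^2-\tfrac12\left[g(0)^2+g(1)^2\right]+\cO(N^{-1}).
\end{align*}
Since $\theta=\lambda+\frac12$, this proves \eqref{quad}.

\section{Proof of Lemma \ref{lem}}\label{app:hilbert}
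By \eqref{dict}, $\bo H$ is positive definite. Consider the partial-fraction expansion
\begin{align*}
1-\prod_{j=0}^P\frac{t-j}{t+j+1}=\sum_{k=0}^P\frac{h_k}{t+k+1}.
\end{align*}
The residue at $t=-k-1$ is
\begin{align*}
h_k=(-1)^{P+k}\frac{(P+k+1)!}{(k!)^2(P-k)!},
\end{align*}
so $h_p^2=K_{P,p}$ and $h_0^2=(P+1)^2$. Setting $t=0,\ldots,P$ gives $\bo H\bo h=\bo e$.

With $\bo\Lambda=\mathrm{diag}\{k+\frac12\}_{k=0}^P$ we have $\bo\Lambda\bo H+\bo H\bo\Lambda=\bo e\bo e'$. Multiplying by $\bo H^{-1}$ on both sides yields $[\bo H^{-1}]_{k,l}=h_kh_l/(k+l+1)$. Hence
\begin{gather*}
[\bo H^{-1}]_{p,p}=\frac{K_{P,p}}{2p+1},\qquad[\bo H^{-1}\bo e]_p^2=K_{P,p},\\
[\bo H^{-1}\bo f]_p^2=K_{P,p}L_{P,p}.
\end{gather*}
The lemma follows by taking diagonal entries in the Neumann expansion
\begin{align*}
\bo C^{-1}=\frac{\bo H^{-1}}{c_0}-\frac{\bo H^{-1}(c_1\bo e\bo e'+c_2\bo f\bo f')\bo H^{-1}}{Nc_0^2}+\cO(N^{-2}).
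\end{align*}

\section{Agreement with the Original Constants}\label{app:const}
We check that \eqref{xi012} and \eqref{xi36} are the constants of \cite{Kar12}, where $\xi_2,\xi_3,\xi_6$ carry a superscript $(\tau)$. Take $\sigma=1$, and take $\rho>0$, since the definitions there divide by $\rho$. The numbers $y$, $K_{P,p}$ and $L_{P,p}$ are the same in both papers. With $q\triangleq1-\rho y$, and with bars marking the constants of \cite{Kar12}, the definitions there are
\begin{gather*}
\nu=\frac{\gamma y}{\rho(1-y^2)},\quad\kappa=\frac{y(\rho-y)}{q},\quad\eta=\frac{1-y^2}{q+\varrho y/\rho}-1,\\
\bar\xi_0=1-\nu\frac{1+y}{1-y},\quad\bar\xi_1=\frac12-\nu\frac{1+2\kappa-2y-y^2}{2(1-y)^2},\\
\bar\xi_2=-\bar\xi_1-\nu\frac{\eta+\kappa-2y}{(1-y)^2},
\end{gather*}
where $\varrho=\rho^{2\tau}/S=1/S+\rho^2-1$. From \eqref{y} we obtain $\gamma/q=\rho/y-1$ and
\begin{gather*}
\frac{\nu}{(1-y)^2}=\frac{\gamma}{\mu(1-y^2)},\\
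\frac{1+\kappa}{1-y^2}=\frac1q,\qquad\frac{1+\eta}{1-y^2}=\frac{\mu qS}{(1-y)^2\omega}.
\end{gather*}
Substituting these and $\gamma S=\omega-q$ gives $\bar\xi_0=1-\gamma/\mu=\xi_0$ and
\begin{align*}
\bar\xi_1&=\frac12+\frac\gamma\mu\left(\theta-\frac1q\right),\\
\bar\xi_2&=-\frac12+\frac\gamma\mu(\theta+1)-\frac{\rho q}{\mu y}+\frac{q^2}{(1-y)^2\omega}.
\end{align*}
Since $q/(1-y)=1+(1-\rho)\lambda$, subtracting \eqref{xi012} leaves
\begin{align*}
\mu(\bar\xi_1-\xi_1)&=\mu(1+\lambda)-(1-\rho)-\gamma/q,\\
\mu(\bar\xi_2-\xi_2)&=\mu\lambda+\gamma+1-\rho-\rho q/y.
\end{align*}
Both vanish, because \eqref{y} gives $\mu(1+\lambda)=\rho/y-\rho$, $\mu\lambda=\rho-\rho y$ and $\rho/y+\rho y=1+\rho^2+\gamma$.

For $\rho=1$ we have $\gamma=(1-y)^2/y$, $\nu=(1-y)/(1+y)$ and $\kappa=y$, so that $\xi_2=\nu(y-\eta)/(1-y)^2$. The remaining definitions in \cite{Kar12}, evaluated from its Table I, are $\bar\xi_4=1/\gamma=\xi_4$ and
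\begin{align*}
\bar\xi_3&=\frac{\nu(y-\eta)}{(1-y)^3}=\xi_3,\qquad\bar\xi_5=-\frac{y^2}{(1-y)^3}=\xi_5,\\
\bar\xi_6&=-\bar\xi_5-\nu\frac{\eta+2y^2+y^3}{(1-y)^4}\\
&=\frac{\xi_2}{(1-y)^2}-\frac{y}{(1-y)^3}=\xi_6.
\end{align*}

\end{document}
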